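\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sieg}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ct}{\operatorname{ct}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Khinchin's theorem for solid targets]{Khinchin's theorem for solid targets on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
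We prove a Khinchin-type zero--one law in the Siegel model of the Heisenberg group, with metric balls replaced by any decreasing family of bounded solid sets. This yields a weighted theorem for the whole range of weights and an analog of Gallagher's multiplicative theorem. We also prove an analog of Legendre's theorem for Heisenberg continued fractions and sharpen the known bounds for their convergents.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Siegel model and a brief summary of results}

Fix an integer $D\ge1$. The Siegel model of the Heisenberg group of dimension $2D+1$ is
\[
\Sieg=\{(u,v)\in\C^D\times\C:|u|^2=2\Re v\},\qquad (u,v)*(u',v')=(u+u',\,v+\bar u\cdot u'+v').
\]
It carries the gauge $\|(u,v)\|=|v|^{1/2}$ and the distance $d(h,h')=\|h^{-1}*h'\|$. A point $x=(u,v)$ is \emph{rational}, written $x\in\Sieg(\Q)$, if $(qu,qv)\in\Z[i]^{D+1}$ for some non-zero $q\in\Z[i]$. The least possible $|q|$ is its \emph{height} $H(x)$. We mostly use the coordinates $(z,t)\in\C^D\times\R$ given by
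\[
u=(1+i)z,\qquad v=|z|^2+it,
\]
and $\mu$ denotes Lebesgue measure in these coordinates.

For $D=1$, Vandehey \cite{V} proved that the convergents $x$ of the continued fraction of $h$ satisfy $d(x,h)\le C/H(x)$, and that almost no $h$ has infinitely many rational approximations with $d(x,h)\le C/H(x)^{1+\epsilon}$. The full Khinchin dichotomy for the distance $d$ is also known (see Section \ref{sec:digression}). These results concern targets of one shape: a ball of radius $\psi$ allows an error $\psi$ in $z$ and an error $\psi^2$ in $t$.

Here we show that the two errors can be prescribed independently, or traded against each other in any monotone way, and that only the volume of the target matters. The proof is a count of close pairs of rational points, which we reduce to the fine distribution of the roots of $\nu^2+1\equiv0$. A separate, short argument improves the results of \cite{V} on convergents and supplies the analog of Legendre's theorem that was left open there.

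\subsection{Diophantine approximation in Euclidean space}

For non-increasing $\psi$, Khinchin's theorem says that $|qx-p|<\psi(q)$ has infinitely many solutions for almost all or almost no real $x$, according as $\sum\psi(q)$ diverges or converges \cite{Kh}. Gallagher extended it to targets of general shape.

\begin{thm}[Gallagher \cite{G}]\label{thm:Gallagher}
Let $U_1\supset U_2\supset\cdots$ be subsets of $[0,1)^n$, each closed under decreasing any coordinate. Then $qx\in U_q+\Z^n$ for infinitely many $q$, for almost all or almost no $x\in\R^n$, according as the sum of the volumes of the $U_q$ diverges or converges.
\end{thm}

Boxes give the weighted form of Khinchin's theorem, and hyperbolic regions give the multiplicative form. We also recall Legendre's theorem: a fraction with $|x-p/q|<1/(2q^2)$ is a convergent of $x$ \cite{Kh}.

\subsection{New results}

Call a measurable set $U\subset\Sieg$ \emph{solid} if
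\[
(z,t)\in U,\quad |z'|\le|z|,\quad |t'|\le|t|\quad\Longrightarrow\quad(z',t')\in U.
\]
Our main result is the analog of Theorem \ref{thm:Gallagher}.

\begin{thm}\label{thm:main}
Let $U=(U_s)_{s\ge1}$ be a non-increasing family of bounded solid sets, and let
\[
\cA(U)=\{h\in\Sieg: x^{-1}*h\in U_{H(x)}\text{ for infinitely many }x\in\Sieg(\Q)\}.
\]
Then $\cA(U)$ has measure $0$ if
\begin{equation}\label{eq:integral}
\int_1^\infty s^{2D+1}\mu(U_s)\,ds
\end{equation}
converges, and full measure if it diverges.
\end{thm}

Balls of radius $Cs^{-1-\epsilon}$ give the Khinchin-type theorem of \cite{V}. Section \ref{sec:digression} shows that neither the monotonicity nor the rotational symmetry in $z$ can simply be dropped. Computing the volumes of boxes and of hyperbolic regions gives the following.

\begin{cor}\label{cor:main}
Let $\psi_1,\psi_2,\psi$ be positive non-increasing functions with $\psi\le1/2$, and write $x^{-1}*h=(z,t)$. Each system below has infinitely many solutions $x\in\Sieg(\Q)$ for almost all $h$ if the integral beside it diverges, and for almost no $h$ otherwise:
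\begin{align*}
&|z|\le\psi_1(H(x)),\quad |t|\le\psi_2(H(x)); &&\int_1^\infty s^{2D+1}\psi_1(s)^{2D}\psi_2(s)\,ds,\\
&|z|^{2D}|t|\le\psi(H(x)),\quad |z|,|t|\le1; &&\int_1^\infty s^{2D+1}\psi(s)\log\frac1{\psi(s)}\,ds.
\end{align*}
\end{cor}

For example, let $D=1$ and $\omega_1,\omega_2\ge0$. The system $|z|\le H(x)^{-\omega_1}$, $|t|\le H(x)^{-\omega_2}$ almost always has infinitely many solutions exactly when $2\omega_1+\omega_2\le4$. The distance $d$ accounts for the single point $(1,2)$ of the critical segment.

We turn to the continued fractions of \cite{LV}, for which $D=1$. Let $K$ be a fundamental domain with piecewise smooth boundary for left translation by $\Sieg(\Z)=\Sieg\cap\Z[i]^2$, and suppose that its radius $\rho=\sup_{h\in K}\|h\|$ is less than $1$. Define $[h]\in\Sieg(\Z)$ by $h\in[h]*K$, and put $\iota(u,v)=(-u/v,1/v)$. An irrational $h$ has digits and iterates
\[
\gamma_0=[h],\quad h_0=\gamma_0^{-1}*h,\qquad\gamma_{n+1}=[\iota h_n],\quad h_{n+1}=\gamma_{n+1}^{-1}*\iota h_n,
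\]
and convergents $x_n=\gamma_0*\iota(\gamma_1*\cdots*\iota\gamma_n)$.

\begin{thm}\label{thm:cf}
Let $D=1$, let $h$ be irrational, let $y\in\Sieg(\Q)$, and put $\Theta=\rho/(1-\rho^2)$.
\begin{enumerate}
\item For every $n$ we have $d(x_n,h)\le\Theta/H(x_n)$.
\item If $d(y,h)\le(1-\rho^2)/(4H(y))$, then $y$ is a convergent of $h$.
\item If $y\ne x_n$ and $H(y)<H(x_n)/(4\Theta^2)$, then $d(y,h)>d(x_n,h)$.
\end{enumerate}
\end{thm}

The Dirichlet domain has $\rho=2^{-1/4}$, so $\Theta<2.88$ and $4\Theta^2<33$. The corresponding constants in \cite{V}, still used in the recent paper \cite{BH}, are about $5656$ and $6.4\cdot10^7$. As functions of $\rho$, the constants in (1) and (2) are optimal up to a factor $2+o(1)$ as $\rho\to1$ (Remark \ref{rem:sharp}). We do not determine the best constants for the Dirichlet domain itself.

\section{Background}\label{sec:background}

Implied constants depend at most on $D$ and on an arbitrarily small $\epsilon>0$. In the coordinates $(z,t)$ the group law is
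\[
(z,t)*(z',t')=(z+z',\,t+t'+2\Im(\bar z\cdot z')).
\]
The measure $\mu$ is a Haar measure, and a ball of radius $r$ has measure proportional to $r^{2D+2}$. The subgroup $\Lambda=\Z[i]^D\times\Z$ has covolume $1$, and left translation by $\Lambda$ preserves heights.

If $x\neq x'$ are rational points with denominators $q,q'$, then $\bar qq'(\bar v-\bar u\cdot u'+v')$ is a non-zero Gaussian integer. Hence
\begin{equation}\label{eq:separation}
d(x,x')\ge(H(x)H(x'))^{-1/2}.
\end{equation}
By packing balls, there are $O(Q^{2D+2})$ rational points of height at most $Q$ modulo $\Lambda$.

For non-zero $w\in\Z[i]$ we write $N(w)=|w|^2$, and $w\sim R$ means $R/2<|w|\le R$. The \emph{content} $\ct(w)$ is the largest positive integer dividing $w$, and $w$ is \emph{primitive} if $\ct(w)=1$. A \emph{split prime} is a Gaussian integer $\varpi$ whose norm is an odd prime. The divisor function is $\tau$, and $e(\theta)=e^{2\pi i\theta}$.

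If $w$ is primitive, then $\Z[i]/(w)\cong\Z/N(w)\Z$. So there is a unique integer $\nu$ modulo $N(w)$ with $\nu\equiv i\pmod w$, and it satisfies $\nu^2\equiv-1$. Put $\theta_w=\nu/N(w)\in[0,1)$. For integers $n,n'$ we then have
\begin{equation}\label{eq:divides}
w\mid n+in'\iff n'/N(w)\equiv n\theta_w\pmod1.
\end{equation}
For $\gamma\in\SL_2(\Z)$ write $\gamma\binom i1=\binom{w^*}{w}$. Then $w^*\bar w=\nu+i$ with $\nu\in\Z$, so
\begin{equation}\label{eq:gamma}
\nu-i=w\overline{w^*},\qquad\gamma i=\frac{w^*}{w}=\frac{\nu+i}{N(w)}.
\end{equation}
Thus each primitive $w$ arises from a unique $\gamma_w$ with $\gamma_wi=\theta_w+i/N(w)$. A set of bounded hyperbolic diameter contains $\gamma i$ for boundedly many $\gamma$. Therefore an interval of length $1/M$ contains $\theta_w$ for only $O(1)$ primitive $w$ with $N(w)\asymp M$. The large sieve now gives an inequality of Fouvry and Iwaniec \cite{FI}: if $F$ is a trigonometric polynomial of degree at most $Y$, with norm $\|F\|$ in $L^2(\R/\Z)$, then
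\begin{equation}\label{eq:largesieve}
\sum_{\substack{w\text{ primitive}\\ M/64\le N(w)\le M}}|F(\theta_w)|^2\ll(M+Y)\|F\|^2.
\end{equation}

We also use the following consequence of the spectral gap, in which $\|\gamma\|^2$ is the sum of the squares of the entries of $\gamma$.

\begin{thm}[Theorem 1.3 in \cite{BGS}, for the full modular group]\label{thm:BGS}
There are constants $C_1,\kappa>0$ such that, for squarefree $n$ and $R\ge1$, each element of $\SL_2(\Z/n\Z)$ is the reduction of
\[
\frac{C_1R^2}{|\SL_2(\Z/n\Z)|}+O(n^3R^{2-\kappa})
\]
matrices $\gamma\in\SL_2(\Z)$ with $\|\gamma\|\le R$.
\end{thm}

Fix $C_0=1+26/\kappa$ and $\eta=1/(8C_0)$. Our first auxiliary theorem saves a power of $P$ over \eqref{eq:largesieve} when the moduli have a variable prime factor of norm about $P$.

\begin{thm}\label{thm:bilinear}
Let $P\ge2$, $Y\ge1$ and $M\ge YP^{C_0}$. Let $\mathcal P$ be a set of split primes with norms in $(P/2,P]$, and let $F$ be a trigonometric polynomial of degree at most $Y$ with constant term $0$. Then
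\[
\sum_{\substack{w\text{ primitive}\\ M/(32P)\le N(w)\le M/P}}\Bigg|\sum_{\varpi\in\mathcal P,\ \varpi\nmid\bar w}F(\theta_{\varpi w})\Bigg|\ll MP^{-1/4}(\log M)\|F\|.
\]
\end{thm}

The condition $\varpi\nmid\bar w$ says that $\varpi w$ is primitive. When it fails, $\ct(\varpi w)=N(\varpi)$.

To exploit this theorem we keep only a positive proportion of the rational points. Call a Gaussian integer \emph{$Q$-factorable} if it has a split prime factor $\varpi$ with $Q^\eta<N(\varpi)\le Q^{2\eta}$. Let $\mathcal C_Q$ be the set of $Q$-factorable $c\sim Q$ in the open first quadrant with $\gcd(c,\bar c)=1$. Let $\cX_Q$ be the set of points $(z,t)$ with
\[
z=r/c,\qquad|z|^2+it=p/c,\qquad c\in\mathcal C_Q,\quad r\in\Z[i]^D,\quad p\in\Z[i],
\]
where the first coordinate of $r$ is coprime to $c$. This is a $\Lambda$-invariant set of rational points of height at most $Q$.

The only constraint on $p$ is $\Re(\bar cp)=|r|^2$. Since $c$ is primitive, its solutions form one coset of $ic\Z$. Hence $z$ determines $c$, and it determines $t$ modulo $1$. In particular, the sets $\cX_Q$ for distinct powers $Q$ of $2$ are disjoint.

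\begin{lemma}\label{lem:count}
For large $Q$ we have $|\Lambda\backslash\cX_Q|\asymp Q^{2D+2}$.
\end{lemma}

\begin{proof}
The count equals $\sum_{c\in\mathcal C_Q}\varphi(c)N(c)^{D-1}$, where $\varphi$ is Euler's function on $\Z[i]$. The Gaussian integers coprime to their conjugates have positive density. By conjugation, at least half of those in an annulus about $0$ are not divisible by a given $\bar\varpi$. So each $\varpi$ in the permitted range divides $\gg Q^2/N(\varpi)$ elements of $\mathcal C_Q$. Each element has $O(1)$ such factors, so Mertens' estimate gives $|\mathcal C_Q|\gg Q^2$. The lemma follows from the Cauchy--Schwarz inequality and the standard bound $\sum_{c\sim Q}N(c)/\varphi(c)\ll Q^2$.
\end{proof}

Our second auxiliary theorem counts close pairs. It is essential that its main term carries no factor $X^\epsilon$.

\begin{thm}\label{thm:pairs}
Let $2\le Q\le X$, $W=QX$ and $0<\alpha,\beta\le1$. Let $\mathcal N(\alpha,\beta)$ be the number of $\Lambda$-orbits of pairs $(x,x')\in\cX_Q\times\cX_X$ such that $x^{-1}*x'=(Z,T)$ satisfies $0<|Z|\le\alpha$ and $|T|\le\beta$. Then
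\[
\mathcal N(\alpha,\beta)\ll W^{2D+2}\alpha^{2D}\beta\,(1+\xi X^\epsilon\Delta),\qquad\Delta=\frac1{W\alpha\sqrt\beta}+\frac1{W\beta},
\]
for each of the following choices of $\xi$:
\begin{enumerate}
\item[(a)] $\xi=1$;
\item[(b)] $\xi=Q(\alpha^2+\beta)$;
\item[(c)] $\xi=X^{-\eta/4}$, provided that $\beta\ge X^{1/4}\alpha^2$.
\end{enumerate}
\end{thm}

\section{A brief digression on earlier work and on the hypotheses}\label{sec:digression}

Hersonsky and Paulin \cite{HP} obtained a Khinchin dichotomy for the distance $d$ from cusp excursions of geodesics. Lukyanenko and Vandehey \cite{LV2} point out that the height used in those proofs is $H$, and they give a direct proof that the critical exponent is $1$ for every $D$. De Saxc\'e \cite{dS} proved Khinchin's theorem on flag varieties, and Pfitscher \cite{Pf} counted solutions in rank one, both for the Carnot--Carath\'eodory distance, which on $\Sieg$ is equivalent to $d$. We know of no published weighted or multiplicative theorem for the height $H$.

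Our tools also have precedents. Hooley \cite{Ho} used the Chinese remainder theorem to equidistribute roots of congruences. Bilinear forms in the roots, with one prime variable, were estimated by Duke, Friedlander and Iwaniec \cite{DFI}, and later by Merikoski \cite{Me}; the feature of Theorem \ref{thm:bilinear} that we need is the long range of frequencies. Restricting to integers with a prime factor of prescribed size is a device familiar from Matom\"aki and Radziwi\l\l{} \cite{MR}.

Two examples with $D=1$ explain the hypotheses of Theorem \ref{thm:main}.

First, the theorem fails for general symmetric convex targets. Take
\[
U_s=\{|\Re z|\le\psi(s),\ |\Im z|\le1,\ |t|\le1\},\qquad\psi(s)=s^{-4}/\log(2s),
\]
so that \eqref{eq:integral} diverges. A rational point of height $\sqrt n$ has $\Re z\in\frac1{2n}\Z$, and $n$ is a sum of two squares. By Landau's theorem there are $O(y/\sqrt{\log y})$ such $n\le y$, so $\sum n\psi(\sqrt n)$ converges when restricted to them. The Borel--Cantelli lemma, applied to the coordinate $\Re z$, shows that $\cA(U)$ is null.

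Second, without monotonicity one would replace \eqref{eq:integral} by the sum of $\mu(U_{H(x)})$ over $x\in\Lambda\backslash\Sieg(\Q)$, but its divergence is not sufficient. For a prime $\ell\equiv3\pmod4$, the points of height $\ell$ are those of $\Lambda*(0,j/\ell)$ with $0<j<\ell$. Let $U_\ell$ be the ball of radius $\ell^{-1/2}$ for these $\ell$, and let all other $U_s$ be empty. The sum diverges like $\sum1/\ell$, yet $\cA(U)$ lies in the null set $\Z[i]\times\R$. We do not obtain a criterion for non-monotone families.

\section{Proof of Theorem \ref{thm:bilinear}}

Throughout, $w$ runs over the range in the theorem. We have $|\mathcal P|\ll P$, and each product $\varpi w$ arises $O(\log M)$ times. So for any set $\mathcal W$ of such $w$, Cauchy--Schwarz and \eqref{eq:largesieve} give
\begin{equation}\label{eq:trivial}
\sum_{w\in\mathcal W}\ \sum_{\varpi\nmid\bar w}|F(\theta_{\varpi w})|\ll(P|\mathcal W|\,M\log M)^{1/2}\|F\|.
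\end{equation}
This settles the case of bounded $P$. Assume that $P$ is large and, as we may, that $Y$ is an integer. Put $L=P^{1/2}$.

For $0\le k<Y$ let $I_k=[k/Y,(k+1)/Y)$ and $\zeta_k=(k+i)/Y$. Call $I_k$ \emph{good} if $\zeta_k$ is within hyperbolic distance $\log L$ of the orbit $\SL_2(\Z)i$, and \emph{bad} otherwise.

\textbf{Bad intervals.} If $I_k$ is bad, the image of $\zeta_k$ in the standard fundamental domain has imaginary part $\gg L$. So there are coprime integers $m\ge0$ and $m'$ with $|m\zeta_k-m'|^2\ll1/(LY)$, and $m\ge1$ because $L$ is large. As $\Im\zeta_k=|I_k|=1/Y$, it follows that $m\ll\sqrt{Y/L}$ and that all of $I_k$ lies within $O(1/(m\sqrt{LY}))$ of $m'/m$. Summing over these fractions, the bad intervals have total length $O(1/L)$.

Each $I_k$ contains $\theta_w$ for $O(M/(PY))$ values of $w$. Hence $O(M/(PL))$ values of $w$ have $\theta_w$ in a bad interval. By \eqref{eq:trivial} they contribute $O(ML^{-1/2}(\log M)\|F\|)$, which is acceptable.

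\textbf{Good intervals.} Let $I_k$ be good, and let $\gamma'i$ be within $\log L$ of $\zeta_k$. If $\theta_w\in I_k$, then $\gamma_wi$ is within $\log(M/(PY))+O(1)$ of $\zeta_k$. Since $\|\gamma\|^2=2\cosh\operatorname{dist}(i,\gamma i)$, the matrix $\gamma_w$ lies in
\[
\mathcal G_k=\{\gamma\in\SL_2(\Z):\|\gamma'^{-1}\gamma\|\le R\},\qquad R^2\asymp\frac{LM}{PY},
\]
with $R$ independent of $k$. The choice of $C_0$ gives $R^\kappa\gg P^{13}$.

Write $p=N(\varpi)$. For any functions $\phi_\varpi$ on $\SL_2(\Z/p\Z)$, with $\E$ denoting the mean, we claim that
\begin{equation}\label{eq:independence}
\sum_{\gamma\in\mathcal G_k}\Big|\sum_{\varpi}\phi_\varpi(\gamma)\Big|^2\ll R^2\Big(\Big|\sum_\varpi\E\phi_\varpi\Big|^2+\sum_\varpi\E|\phi_\varpi|^2\Big).
\end{equation}
Expand the square, and apply Theorem \ref{thm:BGS} to the term $(\varpi,\varpi')$ with $n=\operatorname{lcm}(p,p')\le P^2$. This term equals
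\[
C_1R^2\,\E(\phi_\varpi\overline{\phi_{\varpi'}})+O\big(P^{12}R^{2-\kappa}(\E|\phi_\varpi|^2+\E|\phi_{\varpi'}|^2)\big).
\]
The errors total $O(R^2\sum\E|\phi_\varpi|^2)$. For $p\ne p'$ the mean factors, by the Chinese remainder theorem, and at most eight split primes share a norm. This proves \eqref{eq:independence}.

In the notation of \eqref{eq:gamma}, define
\[
j_\varpi(\gamma)=-\overline{w^*}/\bar w\bmod\varpi\ \in\ \Z/p\Z\cup\{\infty\}.
\]
Up to sign, this is the image of the residue of $-i$ under the M\"obius action of $\gamma$ modulo $p$. It therefore takes each of its $p+1$ values equally often on $\SL_2(\Z/p\Z)$. It is $\infty$ exactly when $\varpi\mid\bar w$. If $j=j_\varpi(\gamma_w)$ is finite, then $\nu+jN(w)-i=w(\overline{w^*}+j\bar w)$ is divisible by $\varpi w$, so
\[
\theta_{\varpi w}\equiv(\theta_w+j)/p\pmod 1.
\]

Put $\phi_\varpi(\theta,\gamma)=F((\theta+j_\varpi(\gamma))/p)$, interpreted as $0$ if $j_\varpi(\gamma)=\infty$, and let $G=\sum_\varpi\phi_\varpi$. The inner sum in the theorem is $G(\theta_w,\gamma_w)$. We have
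\[
\int_0^1\E|\phi_\varpi|^2\,d\theta\le\|F\|^2,\qquad\E\phi_\varpi=\frac p{p+1}\sum_{n\ne0}\widehat F(pn)e(n\theta).
\]
A non-zero frequency of $F$ has $O(\log M)$ prime factors. So Cauchy--Schwarz and Parseval's identity give
\begin{equation}\label{eq:meansquare}
\int_0^1\Big(\Big|\sum_\varpi\E\phi_\varpi\Big|^2+\sum_\varpi\E|\phi_\varpi|^2\Big)d\theta\ll P(\log M)\|F\|^2.
\end{equation}
The same bound holds with $Y^{-1}\partial_\theta\phi_\varpi$ in place of $\phi_\varpi$, since this multiplies each Fourier coefficient by $O(1)$.

For $\theta_w\in I_k$, the Sobolev inequality reads
\[
|G(\theta_w,\gamma_w)|^2\ll Y\int_{I_k}\big(|G(\theta,\gamma_w)|^2+|Y^{-1}\partial_\theta G(\theta,\gamma_w)|^2\big)\,d\theta.
\]
Sum over $w$, enlarge the set of matrices $\gamma_w$ to $\mathcal G_k$, and apply \eqref{eq:independence} for each $\theta$. Summing over the good intervals and using \eqref{eq:meansquare}, we obtain
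\[
\sum_{\theta_w\text{ in a good interval}}|G(\theta_w,\gamma_w)|^2\ll YR^2P(\log M)\|F\|^2\ll LM(\log M)\|F\|^2.
\]
There are $O(M/P)$ terms. By Cauchy--Schwarz, the good intervals contribute $O(M(L/P)^{1/2}(\log M)\|F\|)$ to the sum in the theorem. Since $L=P^{1/2}$, the proof is complete. \qed

\section{Proof of Theorem \ref{thm:pairs}}

We first count products of three Gaussian integers in a rectangle.

\begin{lemma}\label{lem:triples}
Let $X\ge2$, $B>0$ and $0<A,R_1,R_2\le X^5$. Let $f\ge0$ be an arithmetic function with $f(n)\ll X^\epsilon$ for $n\le A$ and every $\epsilon>0$, and with
\begin{equation}\label{eq:f}
\sum_{n\le y}f(\ell n)\ll\tau(\ell)y\qquad(\ell\ge1,\ y>0).
\end{equation}
Let $\Sigma$ be the sum of $f(\Re(w_1w_2w_3))$ over all $w_1,w_2,w_3\in\Z[i]$ with
\[
w_1\sim R_1,\quad w_2\sim R_2,\quad0<\Re(w_1w_2w_3)\le A,\quad|\Im(w_1w_2w_3)|\le B.
\]
Then
\[
\Sigma\ll AB+X^\epsilon R_1R_2\sqrt{AB+A^2}.
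\]
If $B\ge X^{1/4}A$ and $w_2$ is restricted to be $X$-factorable, the second term may be multiplied by $X^{-\eta/4}$.
\end{lemma}

\begin{proof}
Put $M=2R_1^2R_2^2$. For $M/64\le N(w)\le M$, let $\Xi(w)$ be the sum of $f(\Re(ww_3))$ over those $w_3$ for which $ww_3$ lies in the rectangle. Write $w=\ell w_0$ with $\ell=\ct(w)$. By \eqref{eq:divides}, the multiples of $w$ are the numbers $\ell(n+in')$ with $n'/N(w_0)\equiv n\theta_{w_0}\pmod1$. Those in the rectangle satisfy $1\le n\le A/\ell$ and
\[
|n'|/N(w_0)\le\sigma_\ell:=64\ell B/M.
\]
Fix a Schwartz function $\Phi\ge0$ with $\Phi\ge1$ on $[-1,1]$ and $\widehat\Phi$ supported in $[-1,1]$. Poisson summation and \eqref{eq:f} give
\begin{equation}\label{eq:poisson}
\Xi(w)\le\sum_{n\le A/\ell}f(\ell n)\sum_{j\in\Z}\Phi\Big(\frac{n\theta_{w_0}+j}{\sigma_\ell}\Big)=O\Big(\tau(\ell)\frac{AB}M\Big)+E(w),
\end{equation}
where $E(w)=F_\ell(\theta_{w_0})$ and
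\[
F_\ell(\theta)=\sigma_\ell\sum_{n\le A/\ell}\ \sum_{0<|j|\le1/\sigma_\ell}f(\ell n)\widehat\Phi(\sigma_\ell j)e(jn\theta).
\]
The polynomial $F_\ell$ has constant term $0$ and degree at most $Y_\ell=MA/(64\ell^2B)$. For $n_2\le n_1$, the equation $j_1n_1=j_2n_2$ has at most $2\gcd(n_1,n_2)/(\sigma_\ell n_1)$ solutions in this range of $j$. Summing over $n_1,n_2$ gives
\[
\|F_\ell\|^2\ll X^\epsilon\sigma_\ell A/\ell\ll X^\epsilon AB/M.
\]
By Cauchy--Schwarz and \eqref{eq:largesieve},
\begin{equation}\label{eq:error}
\sum_{\ct(w)=\ell}|E(w)|\ll X^\epsilon\ell^{-2}\sqrt{M(AB+A^2)}.
\end{equation}

If $\ell\mid w_1w_2$, then $\ell=\lambda_1\lambda_2$ with Gaussian integers $\lambda_1\mid w_1$ and $\lambda_2\mid w_2$. There are $O(\ell^{1/2})$ such factorizations of $\ell$. So for all $S_1,S_2>0$,
\begin{equation}\label{eq:content}
\sum_{0<|w_1|\le S_1}\ \sum_{0<|w_2|\le S_2}\tau(\ct(w_1w_2))\ll S_1^2S_2^2\sum_\ell\ell^{-3/2}\ll S_1^2S_2^2.
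\end{equation}
Now sum \eqref{eq:poisson} over $w=w_1w_2$. Each $w$ occurs $O(X^\epsilon)$ times, so \eqref{eq:error} and \eqref{eq:content} prove the first assertion.

For the second, write $w_2=\varpi w_2'$. Divide the primes $\varpi$ into $O(\log X)$ ranges $P/2<N(\varpi)\le P$ with $X^\eta<P\le X^{2\eta}$. Since $\Xi\ge0$, we may let $w_2'$ run independently of $\varpi$ over
\[
R_2^2/(4P)<N(w_2')\le2R_2^2/P.
\]
Then $w=w_1w_2'$ satisfies $M/(32P)\le N(w)\le M/P$, and we apply \eqref{eq:poisson} to $\varpi w$. We have $\tau(\ct(\varpi w))\le2\tau(\ct(w))$. By \eqref{eq:content} and Mertens' estimate, the main terms from all ranges total $O(AB\sum_\varpi1/N(\varpi))=O(AB)$.

It remains to bound $X^\epsilon\sum_w|\sum_\varpi E(\varpi w)|$ for each $P$. Write $w=\ell w_0$ with $w_0$ primitive. The terms with $\varpi\mid\bar w_0$ have $\ct(\varpi w)>P/2$, so by \eqref{eq:error} they contribute $O(X^\epsilon P^{-1}\sqrt{MAB})$. In the other terms, $E(\varpi w)=F_\ell(\theta_{\varpi w_0})$. This vanishes if $Y_\ell<1$. Otherwise Theorem \ref{thm:bilinear} applies with $M/\ell^2$ in place of $M$, because
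\[
M/(\ell^2Y_\ell)\ge B/A\ge X^{1/4}\ge P^{C_0}.
\]
It gives $O(X^\epsilon\ell^{-2}P^{-1/4}\sqrt{MAB})$. Summing over $\ell$ and $P$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Let $x$ and $x'$ have data $(c,r,p)$ and $(c',r',p')$. Write $c=c_0c_1$ and $c'=c_0c_2$, where $c_0=\gcd(c,c')$, and put
\[
m=c_1r'-c_2r=c_0c_1c_2Z,\qquad k=\bar pc'-2\bar r\cdot r'+\bar cp'=\bar cc'(|Z|^2+iT).
\]
Then $m\in\Z[i]^D\setminus\{0\}$, $k\in\Z[i]$, and
\begin{equation}\label{eq:key}
kc_1\bar c_2=N(c_0c_1c_2)(|Z|^2+iT),\qquad\Re(kc_1\bar c_2)=|m|^2\le W^2\alpha^2/N(c_0).
\end{equation}

We first count the orbits with given $c,c',m,k$. From $\Re(\bar c'p')=|r'|^2$ we get $\bar c'p'\equiv2|r'|^2\pmod{c_0}$. Substituting this in the definition of $k$, and then exchanging $x$ and $x'$, gives
\begin{equation}\label{eq:congruences}
\bar c_2k\equiv2\bar m\cdot r',\qquad\bar c_1\bar k\equiv-2\bar m\cdot r\pmod{c_0}.
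\end{equation}
Let $\mathfrak f$ be the greatest common divisor of $c_0$ and the coordinates of $\bar m$, and let $g=N(\mathfrak f)$. Since $c_0$ is coprime to $2\bar c_0\bar c_1\bar c_2$, we see that $\mathfrak f$ divides both $k$ and $\bar k$, and hence that $g\mid k$.

The orbit is determined by $r$ modulo $c$. Two possible values of $(r,r')$ differ by $(c_1r_0,c_2r_0)$ with $r_0\in\Z[i]^D$, and \eqref{eq:congruences} forces $\bar m\cdot r_0\equiv0\pmod{c_0}$. This congruence has $gN(c_0)^{D-1}$ solutions modulo $c_0$, so there are at most that many orbits.

By the classical formulas for sums of squares, the number of $m$ with $|m|^2=n$ is $O(n^{D-1}f_0(n))$. Here $f_0(n)$ is the number of Gaussian integers of norm $n$ if $D=1$, and $f_0(n)=\sum_{j\mid n}1/j$ if $D\ge2$. Both functions satisfy \eqref{eq:f}. For the first, a Gaussian integer whose norm is divisible by $\ell$ is a multiple of one of at most $\tau(\ell)$ Gaussian integers of norm at least $\ell$. For the second, $f_0(\ell n)\le\tau(\ell)f_0(n)$. Thus $f(n)=f_0(gn)/\tau(g)$ satisfies the hypotheses of Lemma \ref{lem:triples}, uniformly in $g\le X^2$.

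Writing $k=gk_1$, we deduce from \eqref{eq:key} that
\begin{equation}\label{eq:reduction}
\mathcal N(\alpha,\beta)\ll(W\alpha)^{2D-2}\sum_{0<|c_0|\le Q}\ \sum_{g\mid N(c_0)}g\tau(g)\sum_{c_1,c_2,k_1}f(\Re(k_1c_1\bar c_2)).
\end{equation}
In the inner sum $c_1\sim Q/|c_0|$, $c_2\sim X/|c_0|$, the number $c_0c_2$ is $X$-factorable, and $k_1c_1\bar c_2$ lies in the rectangle of Lemma \ref{lem:triples} with
\[
A=\frac{W^2\alpha^2}{gN(c_0)},\qquad B=\frac{W^2\beta}{gN(c_0)}.
\]
Note that
\begin{equation}\label{eq:AB}
AB=\frac{W^4\alpha^2\beta}{g^2N(c_0)^2},\qquad W\sqrt{AB+A^2}\le\frac{W^4\alpha^2\beta}{gN(c_0)}\,\Delta.
\end{equation}
The series $\sum_{c_0}N(c_0)^{-2}\sum_{g\mid N(c_0)}\tau(g)/g$ converges. So a contribution $O(AB)$ to each inner sum yields the main term of the theorem.

For (a), apply the lemma with $(w_1,w_2,w_3)=(c_1,\bar c_2,k_1)$. Here $R_1R_2=W/N(c_0)$, and the result follows from \eqref{eq:reduction} and \eqref{eq:AB}.

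For (c), note that $B/A=\beta/\alpha^2\ge X^{1/4}$. If $N(c_0)\le X^\eta$, then $\bar c_2$ is $X$-factorable, and the second assertion of the lemma applies. For the other $c_0$ we argue as in (a) and use $\sum_{N(c_0)>X^\eta}N(c_0)^{-2}\ll X^{-\eta}$.

For (b), we exchange the roles of the variables and take $(w_1,w_2,w_3)=(k_1,c_1,\bar c_2)$. We have $|k_1|\le R_0:=4W(\alpha^2+\beta)/g$. If $k_1\sim2^{-j}R_0$ with $j\ge0$, then $|k_1c_1c_2|\le2^{3-j}\max(A,B)$. In this range we may therefore multiply the larger of $A$ and $B$ by $\min(1,2^{3-j})$, and then drop all restrictions on $c_2$. The lemma bounds this part of the inner sum by
\[
O\Big(2^{-j}AB+2^{-j}X^\epsilon\frac{Q(\alpha^2+\beta)}{|c_0|}\,W\sqrt{AB+A^2}\Big).
\]
Sum over $j$ and use \eqref{eq:AB}. Since $\sum|c_0|^{-3}$ converges, (b) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\Pi(a,b)=\{|z|\le a,\ |t|\le b\}$, and fix $\delta=\eta/(24(D+1))$. Consider triples $(Q,a,b)$ of integral powers of $2$ with $Q\ge2$ and $a,b\le1/8$. The \emph{mass} of such a triple is $\mass=Q^{2D+2}a^{2D}b$, and the triple is \emph{admissible} if $\mass\ge Q^{-\delta}$. It is \emph{tall} if $b\ge a^2$ and \emph{flat} otherwise.

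\begin{prop}\label{prop:overlap}
Let $(Q,a,b)$ and $(X,a',b')$ be admissible triples with masses $\mass$ and $\mass'$, both tall or both flat. Then
\[
\sum_{(x,x')}\mu\big(x*\Pi(a,b)\cap x'*\Pi(a',b')\big)\ll\mass\mass',
\]
where the sum is over the $\Lambda$-orbits of pairs in $\cX_Q\times\cX_X$ with $x\ne x'$.
\end{prop}

\begin{proof}
Assume $Q\le X$. We use Theorem \ref{thm:pairs} and its notation, with $\epsilon=\delta$. Let $a_-\le a_+$ be the numbers $a,a'$ in order, and define $b_\pm$ likewise.

The measure in question is that of the set of $(z',t')\in\Pi(a',b')$ with
\[
(Z+z',\,T+t'+2\Im(\bar Z\cdot z'))\in\Pi(a,b).
\]
For fixed $z'$, the permitted $t'$ form an interval of length at most $2b_-$, which is empty unless $|T+2\Im(\bar Z\cdot z')|\le2b_+$. This condition is unchanged if $z'$ is replaced by $Z+z'$, and one of these two vectors is confined to the ball of radius $a_-$ about $0$. So the intersection is empty unless
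\begin{equation}\label{eq:support}
|Z|\le2a_+,\qquad|T|\le2b_++2a_-|Z|.
\end{equation}
This excludes $Z=0$, since then $T$ is a non-zero integer. Intersecting the ball with a slab of width $2b_+/|Z|$, we find that the measure is
\begin{equation}\label{eq:volume}
\ll\frac{a_-^{2D}\,b\,b'}{b_++a_-|Z|}.
\end{equation}

\textbf{Case 1: both triples are tall.} Take $\alpha=2a_+$ and $\beta=6b_+$, so that $\beta\ge\alpha^2$. By \eqref{eq:support} and \eqref{eq:volume}, the sum is $O(a_-^{2D}b_-\mathcal N(\alpha,\beta))$. It suffices to choose $\xi$ with $\xi X^\delta\Delta\ll1$.

The quantity $Q^4a^2b$ is at least $\mass$ if $Qa\le1$, and at least $(Qa)^4>1$ otherwise. So it is at least $X^{-\delta}$, and the same holds for $X^4a'^2b'$. Taking the geometric mean gives $W^2\alpha^2\beta\ge X^{-\delta}$, whence
\[
\Delta\le2/(W\alpha\sqrt\beta)\le2X^{\delta/2}.
\]
If $\beta\ge X^{1/4}\alpha^2$, use (c). If $W\beta\le X^{1/2}$, use (b), for which $\xi\le2X^{-1/2}$. If neither holds, then $W\alpha\sqrt\beta\ge X^{3/8}$ and (a) suffices.

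\textbf{Case 2: both triples are flat.} For $\lambda=1,2,4,\dots$ put $\alpha=2a_+/\lambda$ and $\beta=2b_++2a_-\alpha$. The pairs with $\alpha/2<|Z|\le\alpha$ contribute
\[
\ll a_-^{2D}bb'\,\mathcal N(\alpha,\beta)/\beta\ll\mass\mass'\lambda^{-2D}(1+\xi X^\delta\Delta).
\]
It suffices to choose $\xi$ with $\xi X^\delta\Delta\ll\lambda^{3/2}$.

Since $\beta\ge aa'/\lambda$ and $\alpha^2\ge aa'/\lambda^2$, we have $\Delta\le2\lambda^{3/2}/(Waa')$. Flatness gives $(Qa)^{2D+2}\ge\mass$, so $Qa\ge X^{-\delta/4}$, and similarly $Xa'\ge X^{-\delta/4}$. There are three possibilities.
\begin{itemize}
\item If $Waa'\ge X^\delta$, use (a).
\item If $Waa'<X^\delta$ and $Q\ge X^{6\delta}$, then $Qa,Xa'\le X^{2\delta}$. Use (b), for which $\xi\ll Qa_+^2\le X^{4\delta}/Q\le X^{-2\delta}$, while $\Delta\le2\lambda^{3/2}X^{\delta/2}$.
\item If $Q<X^{6\delta}$, admissibility gives $Wb\ge XQ^{-2D-2}\ge X^{1/2}$. Since $\beta\ge b$ and $\alpha\ge\sqrt b/\lambda$, we have $\Delta\le2\lambda X^{-1/2}$. Use (a).\qedhere
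\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the probability space $\Lambda\backslash\Sieg$, and $Q$ runs over powers of $2$. By monotonicity, \eqref{eq:integral} converges if and only if $\sum_QQ^{2D+2}\mu(U_Q)$ does.

The sets $x*U_{H(x)}$ with $Q\le H(x)<2Q$ cover measure $O(Q^{2D+2}\mu(U_Q))$, and a given $h$ lies in only finitely many of them. So the convergence case follows from the Borel--Cantelli lemma.

Suppose now that the series diverges. For powers $a,b$ of $2$, the sets
\[
\Pi^\circ(a,b)=\{a/2<|z|\le a,\ b/2<|t|\le b\}
\]
are disjoint and have measure $\asymp a^{2D}b$. Choose $0<\lambda_0\le1/2$ so that the Euclidean dilate $\lambda_0U_1$ lies in $\Pi(1/16,1/16)$. By solidity, $\lambda_0U_Q$ is covered, up to a null set, by those $\Pi^\circ(a,b)$ with $a,b\le1/8$ and $\Pi(a,b)\subset U_Q$. Hence the triples $(Q,a,b)$ with $\Pi(a,b)\subset U_Q$ have infinite total mass.

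At most $n$ pairs $(a,b)$ satisfy $a^{2D}b=2^{-n}$. So the inadmissible triples have total mass $O(\sum_QQ^{-\delta}\log Q)<\infty$, and we discard them. Of the rest we keep only the tall triples or only the flat ones, choosing a class of infinite total mass.

Let $V_Q\subset U_Q$ be the union of the $\Pi^\circ(a,b)$ over the retained triples $(Q,a,b)$, and put
\[
\Psi_Q(h)=\#\{x\in\cX_Q:h\in x*V_Q\}.
\]
For large $Q$, Lemma \ref{lem:count} shows that $\int\Psi_Q=|\Lambda\backslash\cX_Q|\,\mu(V_Q)$ is comparable to the total mass of these triples. Let $\Psi=\sum_{Q_0\le Q\le Q_1}\Psi_Q$ with $Q_0$ large. In $\int\Psi^2$, the pairs $x=x'$ contribute $\int\Psi$, and Proposition \ref{prop:overlap} bounds the others. Thus
\[
\int\Psi^2\le\int\Psi+C\Big(\int\Psi\Big)^2,
\]
where $C$ depends only on $D$. As $Q_1\to\infty$ we have $\int\Psi\to\infty$. By Cauchy--Schwarz, the set where $\Psi_Q>0$ for some $Q\ge Q_0$ has measure at least $1/C$. For $x\in\cX_Q$ we have $V_Q\subset U_{H(x)}$, and the sets $\cX_Q$ are disjoint. Letting $Q_0\to\infty$, we conclude that $\cA(U)$ has measure at least $1/C$.

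The same argument applies to $U^{(n)}=(U_{ns})_{s\ge1}$ for every positive integer $n$, with the same $C$. The sets $\cA(U^{(n)})$ decrease, so their intersection $\cA^*\subset\cA(U)$ has positive measure.

For $y\in\Sieg(\Q)$ there is a positive integer $n_y$ with $H(y*x)\le n_yH(x)$ for all rational $x$. It follows that $y*\cA(U^{(nn_y)})\subset\cA(U^{(n)})$. Hence $\cA^*$ is invariant under left translation by the dense subgroup $\Sieg(\Q)$. By continuity of translation, the restriction of $\mu$ to $\cA^*$ is invariant under all of $\Sieg$, and so is a positive multiple of $\mu$. Therefore $\cA^*$ has full measure.
\end{proof}

\section{Proof of Theorem \ref{thm:cf}}

Put $s_n=H(x_n)^{1/2}$ and $\varepsilon_n=\|h_0\|\cdots\|h_n\|$, with $\varepsilon_{-1}=1$. We need two identities from \cite{LV}; see also \cite[Section 2]{V}:
\[
d(x_n,h)=\frac{\varepsilon_n}{s_n},\qquad d(x_n,x_{n+1})=\frac1{s_ns_{n+1}}.
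\]
The second holds because consecutive convergents are, up to sign, the outer columns of a matrix in $U(2,1;\Z[i])$.

The triangle inequality for $h,x_n,x_{n+1}$ gives
\[
\varepsilon_ns_{n+1}\le1+\varepsilon_{n+1}s_n\le1+\rho^2\varepsilon_{n-1}s_n.
\]
Since $\varepsilon_{-1}s_0=1$, induction yields
\begin{equation}\label{eq:cf}
\varepsilon_{n-1}s_n\le\frac1{1-\rho^2}\qquad(n\ge0).
\end{equation}
Part (1) follows, as $H(x_n)d(x_n,h)=\varepsilon_ns_n\le\rho\,\varepsilon_{n-1}s_n$.

For (2), suppose that $y$ is not a convergent, and let $s=H(y)^{1/2}$. Take the least $n\ge0$ with $\varepsilon_ns\le1/2$, so that $\varepsilon_{n-1}s>1/2$. By \eqref{eq:separation} and \eqref{eq:cf},
\[
d(y,h)\ge\frac1{ss_n}-\frac{\varepsilon_n}{s_n}\ge\frac1{2ss_n}\ge\frac{(1-\rho^2)\varepsilon_{n-1}}{2s}>\frac{1-\rho^2}{4H(y)}.
\]

Under the hypotheses of (3), inequality \eqref{eq:separation} and part (1) give
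\[
d(y,x_n)>2\Theta/H(x_n)\ge2d(x_n,h),
\]
and the triangle inequality finishes the proof. \qed

\begin{remark}\label{rem:sharp}
Let $2^{-1/4}\le\rho<1$, and identify a real number $z$ with the point $(z,0)$. Form $K$ from the cube $[-1/2,1/2)^3$ in $(z,t)$ coordinates by replacing $h$ with $1*h$ whenever $\|1*h\|\le\rho$. Then $K$ has radius $\rho$ and meets the real axis in $(\rho-1,\rho]$.

On this axis $\iota z=-1/z$. Every irrational point of $(\rho-1,\rho]$ has $\gamma_0=0$ and real digits with $|\gamma_n|\ge2$ for $n\ge1$, so its convergents lie in $(-1,1)$. Take $h=1-1/L$, with $L$ irrational and just below $1/(1-\rho)$. The point $1$ has height $1$, lies at distance $1/L$ from $h$, and is not a convergent. So the constant $(1-\rho^2)/4$ in (2) cannot be raised above $1-\rho$.

For $1\le n<L-1$ we have $\gamma_n=-2$, $x_n=n/(n+1)$ and $H(x_n)=(n+1)^2$. Thus
\[
H(x_n)d(x_n,h)=(n+1)(L-n-1)/L,
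\]
which is $(1+o(1))L/4$ for $n$ near $L/2$. So $\Theta$, which is at most $1/(2(1-\rho))$, cannot be lowered below $(1+o(1))/(4(1-\rho))$ in (1).
\end{remark}

\end{document}
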